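\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\T}{\mathsf T}
\newcommand{\G}{\mathsf G}
\newcommand{\sR}{\mathsf R}
\newcommand{\sfs}{\mathsf s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bn}{\mathbf n}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathsf d}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Bound states of the Dirac operator in curved strips and layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

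\begin{abstract}
We consider the Dirac operator of mass $m\ge0$ with infinite-mass (MIT bag) boundary conditions in a neighbourhood of constant width of an unbounded planar curve or of a complete non-compact surface in $\R^3$. We prove that there is a discrete eigenvalue in the spectral gap of the flat model whenever the curvature vanishes at infinity but not identically. For strips this was known for large masses and for small widths, and the general case was open. For layers we assume nothing about the topology or the integrability of the curvature. We also show that a layer has infinitely many eigenvalues if its Gauss curvature is integrable with integral not a multiple of $4\pi$. The proof transplants one component of the flat ground state along parallel coordinates.
\end{abstract}

\maketitle

\section{Introduction}

A non-relativistic particle in a hard-wall strip of constant width is trapped by any bend of the strip, however small~\cite{ES89,GJ92}. For a relativistic particle, such as a quasi-particle in a graphene ribbon, hard walls are modelled by the infinite-mass boundary condition~\cite{BM87}. Its three-dimensional version is the MIT bag condition. The spectral theory of the corresponding waveguides was initiated by Borrelli, Briet, Krej\v{c}i\v{r}\'{i}k and Ourmi\`eres-Bonafos~\cite{BBKO22}, who obtained bound states for sufficiently large masses. Le Treust, Ourmi\`eres-Bonafos and Raymond~\cite{LOR24} obtained them for sufficiently thin strips. These works leave open whether every bend binds, for every mass and every width.

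Our aim is to answer this question in the affirmative, and to prove the same for curved layers in $\R^3$. We start from the method by which Lotoreichik~\cite{L22} treated the Robin bi-Laplacian in an exterior domain. There the ground state of a symmetric model is transplanted along parallel coordinates, and the resulting energy is evaluated by means of the total curvature of the boundary.

Let $d\in\{2,3\}$, and let $\Sigma\subset\R^d$ be a connected, complete, non-compact hypersurface with a unit normal field $\nu$. We take $\Sigma$ of class $C^4$ if $d=2$ and of class $C^\infty$ if $d=3$. We write $A=\mathsf d\nu$ for the shape operator and $H=\tr A$. We put $K=\det A$ if $d=3$ and $K=0$ if $d=2$. For $a>0$ we assume throughout that
\begin{itemize}
\item[(H1)] $A(p)\to0$ as $p\to\infty$ in $\Sigma$;
\item[(H2)] $a\max_\Sigma\|A\|<1$, and the map $\cL(p,t):=p+t\nu(p)$ is injective and proper on $\Sigma\times[-a,a]$.
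\end{itemize}
The domain $\Omega:=\cL(\Sigma\times(-a,a))$ is called a strip if $d=2$ and a layer if $d=3$. Its outer unit normal is denoted by $\bn$.

For $x\in\R^d$ define the $(d-1)\times(d-1)$ matrix $\sfs(x)=\sum_j x_js_j$, where $(s_1,s_2)=(1,\ii)$ if $d=2$ and $s_1,s_2,s_3$ are the Pauli matrices if $d=3$. Then $\sfs(x)^*\sfs(x)=|x|^2$. Put $\T=-\ii\sum_j s_j\p_j$ and $\T^\dagger=-\ii\sum_j s_j^*\p_j$. The Dirac operator of mass $m\ge0$ acts in $L^2(\Omega;\C^{d-1}\oplus\C^{d-1})$ by
\begin{equation}\label{eq:D}
\begin{aligned}
\D(f,g)&:=(mf+\T^\dagger g,\ \T f-mg),\\
\dom\D&:=\big\{(f,g)\in H^1(\Omega;\C^{d-1}\oplus\C^{d-1})\colon g=\ii\,\sfs(\bn)f\text{ on }\p\Omega\big\}.
\end{aligned}
\end{equation}
If $\Sigma$ is a line or a plane, separation of variables shows that the spectrum of $\D$ is $(-\infty,-E]\cup[E,\infty)$. Here
\begin{equation}\label{eq:E}
E:=\sqrt{m^2+k^2},\qquad\text{where $k>0$ solves}\quad 2ak=\frac\pi2+\arctan\frac mk .
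\end{equation}
We show that $\D$ is always self-adjoint and has no essential spectrum in $(-E,E)$. The main result is the following.

\begin{thm}\label{thm:main}
Let $m\ge0$, assume {\rm(H1)} and {\rm(H2)}, and suppose that $\Sigma$ is not a line or a plane. Then $\D$ has an isolated eigenvalue of finite multiplicity in $(0,E)$.
\end{thm}

For many layers the same argument gives more.

\begin{thm}\label{thm:inf}
Let $d=3$ and $m\ge0$, and assume {\rm(H1)} and {\rm(H2)}. If $K\in L^1(\Sigma)$ and $\int_\Sigma K\notin4\pi\Z$, then $\D$ has infinitely many eigenvalues in $(0,E)$.
\end{thm}

By the Cohn-Vossen inequality $\int_\Sigma K\le2\pi$. Hence Theorem~\ref{thm:inf} covers every surface of positive total curvature, for instance every elliptic paraboloid.

The lower component of the flat ground state depends on the direction of $\nu$. Transplanting the whole spinor into $\|\D\psi\|^2$ therefore produces a positive term quadratic in the curvature. A term of the same kind forces the curvature constraint in~\cite{L22}. We avoid it by transplanting only the upper component, into a quadratic form from which the lower component has been eliminated. The geometry then enters to leading order only through $\int_\Sigma K\varphi^2$, where $\varphi$ is a cut-off. For strips this term vanishes, and the proof is completed by a small perturbation. For layers it may be positive. In that case we use a second family of parallel curves, the geodesic circles of $\Sigma$, together with a regularised Gauss map. They show that, in the absence of bound states, the total curvature is a multiple of $4\pi$ lying in $[0,2\pi]$.

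Some questions remain. We do not treat negative masses. We also do not decide when the number of eigenvalues is finite if the total curvature belongs to $4\pi\Z$.

We next describe the earlier work on which we build. Transplantation along parallel curves goes back to Payne and Weinberger~\cite{PW61}. Perturbing a transplanted transverse mode is the device of Goldstone and Jaffe~\cite{GJ92}. It was carried over to Dirichlet layers by Duclos, Exner and Krej\v{c}i\v{r}\'{i}k~\cite{DEK01} and by Carron, Exner and Krej\v{c}i\v{r}\'{i}k~\cite{CEK04}, where the term $\int_\Sigma K\varphi^2$ already appears. When the total curvature is positive, these papers and that of Lu and Rowlett~\cite{LR12} need further hypotheses, such as small width, rotational symmetry, $\nabla H\in L^2$ or $K\ge0$.

Eliminating the lower component is the idea behind the min-max principles in spectral gaps, see~\cite{DES00}. For the infinite-mass condition on bounded planar domains with $m=0$, the resulting form was found by Antunes, Benguria, Lotoreichik and Ourmi\`eres-Bonafos~\cite{ABLO21}. Proposition~\ref{prop:count} below is a one-sided version of their principle for unbounded domains. Our area estimate uses the method of Pogorelov~\cite{P81} in the form given by Castillon~\cite{C06}. White~\cite{W87} proved that the total curvature is a multiple of $4\pi$ when $A\in L^2$, and his work is used in~\cite{LR12}. We need this conclusion with only an $H^{-1}$ bound on $H$.

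Related Dirac problems concern thin shells about closed surfaces~\cite{LO23}, zigzag boundary conditions~\cite{EH22}, which reduce to the Dirichlet Laplacian, and $\delta$-shell interactions on unbounded curves~\cite{HLV26}. We know of no earlier general existence result for MIT bag layers.

The paper is organised as follows. Section~\ref{sec:op} deals with self-adjointness and the essential spectrum. Section~\ref{sec:red} reduces the problem to a functional on $\Sigma$. Both theorems are proved in Section~\ref{sec:proof}. Appendix~\ref{app:1D} contains the computations on the cross-section, and Appendix~\ref{app:FH} an inequality for geodesic circles.

\section{The Dirac operator in a curved strip or layer}\label{sec:op}

In this section we show that $\D$ is self-adjoint and that its spectrum in $(-E,E)$ is discrete. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and add the subscript $\p$ for those of $L^2(\p\Omega)$. The letter $C$ denotes positive constants which may change from line to line.

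In the parallel coordinates $(p,t)$ we have
\begin{equation}\label{eq:coord}
\begin{gathered}
|\nabla w|^2=|(1+tA)^{-1}\nabla_\Sigma w|^2+|\p_tw|^2,\qquad \mathsf dx=J\dd t\dd\Sigma,\\
J(p,t):=\det(1+tA)=1+tH+t^2K .
\end{gathered}
\end{equation}
The surface measure on the two sides of $\Omega$ is $J(p,\pm a)\dd\Sigma$. By (H2), $J$ lies between two positive constants. Applying the one-dimensional trace inequality on each normal segment, we get for every $\varepsilon>0$
\begin{equation}\label{eq:trace}
\|v\|_\p^2\le\varepsilon\|\nabla v\|^2+C_\varepsilon\|v\|^2,\qquad v\in H^1(\Omega).
\end{equation}
Integration by parts and the boundary condition give
\begin{equation}\label{eq:green}
\langle\T^\dagger g,v\rangle=\langle g,\T v\rangle+\langle f,v\rangle_\p,
\qquad (f,g)\in\dom\D,\quad v\in H^1(\Omega;\C^{d-1}).
\end{equation}
In particular, $\D$ is symmetric.

We use two known facts about the operator~\eqref{eq:D} on a bounded smooth domain, where class $C^3$ suffices for $d=2$. It is self-adjoint; see~\cite{BFSV17} for $d=2$ and~\cite{OV18} for $d=3$. Moreover, every $\psi\in\dom\D$ satisfies
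\begin{equation}\label{eq:square}
\|\D\psi\|^2=\|\nabla\psi\|^2+m^2\|\psi\|^2+\int_{\p\Omega}\Big(m+\frac{H_\p}{2}\Big)|\psi|^2,
\end{equation}
where $H_\p$ is the trace of $\mathsf d\bn$; see~\cite{LO19,BBKO22} for $d=2$ and~\cite{ALR17} for $d=3$. For our domain $\Omega$, the function $H_\p$ is bounded and vanishes at infinity by (H1) and (H2).

\begin{prop}\label{prop:sa}
The operator $\D$ is self-adjoint, identity~\eqref{eq:square} holds on $\dom\D$, and the graph norm of $\D$ is equivalent to the $H^1$-norm.
\end{prop}

\begin{proof}
Near any compact set, $\Omega$ coincides with a bounded domain of the same smoothness. Hence~\eqref{eq:square} holds for $\psi\in\dom\D$ of bounded support. Let $\eta_n(x)=\eta(x/n)$, where $\eta\in C_0^\infty(\R^d)$ equals $1$ near the origin. Since $\eta_n\psi\to\psi$ in $H^1$, the identity extends to $\dom\D$. Together with~\eqref{eq:trace} it gives the equivalence of the norms, so $\D$ is closed.

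Let $\psi\in\dom\D^*$, and let $\D'$ be the operator~\eqref{eq:D} on a bounded domain which coincides with $\Omega$ near the support of $\eta_n$. If $\phi\in\dom\D'$, then $\eta_n\phi\in\dom\D$. It follows that $\eta_n\psi\in\dom(\D')^*=\dom\D'$, and so $\eta_n\psi\in\dom\D$. Moreover, $\|\D(\eta_n\psi)-\eta_n\D^*\psi\|\le Cn^{-1}\|\psi\|$. As $\D$ is closed, $\psi\in\dom\D$.
\end{proof}

\begin{prop}\label{prop:ess}
One has $\sigma_{\rm ess}(\D)\cap(-E,E)=\varnothing$ and $0\notin\sigma(\D)$.
\end{prop}

\begin{proof}
\emph{Step 1: an estimate at infinity.}
Given a small $\varepsilon>0$, choose a compact set $Z\subset\Sigma$ outside which $\|A\|\le\varepsilon$. Let $\psi\in\dom\D$ vanish on $\cL(Z\times(-a,a))$. For $p\in\Sigma$ put
\[
u(t):=\psi(\cL(p,t)),\qquad
B:=\begin{pmatrix}0&-\ii\,\sfs(\nu(p))^*\\ \ii\,\sfs(\nu(p))&0\end{pmatrix}.
\]
The matrix $B$ is Hermitian and $B^2=1$. The boundary condition reads $Bu(\pm a)=\pm u(\pm a)$. Thus $u_\pm:=\frac12(1\pm B)u$ take values in orthogonal subspaces, and $u_\pm(\mp a)=0$. By Lemma~\ref{lem:1D}\,(i), for almost every $p$,
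\[
\int_{-a}^a|u'|^2\dd t+m\big(|u(a)|^2+|u(-a)|^2\big)\ge k^2\int_{-a}^a|u|^2\dd t .
\]
We also have $|u(a)|^2+|u(-a)|^2\le2a\int_{-a}^a|u'|^2\dd t$. Outside $Z$ we have $|J-1|+|H_\p|\le C\varepsilon$. Using $|\nabla\psi|\ge|\p_t\psi|$ in~\eqref{eq:square}, we obtain
\begin{equation}\label{eq:far}
\|\D\psi\|^2\ge(1-C\varepsilon)E^2\|\psi\|^2 .
\end{equation}

\emph{Step 2: singular sequences.}
Let $\psi_n$ be a normalised singular sequence for $\lambda\in\sigma_{\rm ess}(\D)$. It is bounded in $H^1$ and tends weakly to zero, so it tends to zero in $L^2$ on bounded subsets of $\Omega$. Let $\eta\in C_0^\infty(\R^d)$ equal $1$ on $\cL(Z\times[-a,a])$. Then $\|(1-\eta)\psi_n\|\to1$ and $(\D-\lambda)(1-\eta)\psi_n\to0$. By~\eqref{eq:far}, $\lambda^2\ge(1-C\varepsilon)E^2$. Since $\varepsilon$ is arbitrary, $|\lambda|\ge E$.

\emph{Step 3: the point $0$.}
Let $\psi=(f,g)\in\dom\D$ satisfy $\D\psi=(h,0)$. Then $\T f=mg$, and~\eqref{eq:green} with $v=f$ gives
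\begin{equation}\label{eq:zero}
\langle h,f\rangle=m\|\psi\|^2+\|f\|_\p^2\ge0 .
\end{equation}
If $h=0$, the trace of $\psi$ therefore vanishes, and~\eqref{eq:square} yields $\psi=0$. So $0$ is not an eigenvalue. By Step~2 it is not in the spectrum.
\end{proof}

\section{Reduction to a functional on $\Sigma$}\label{sec:red}

In this section we first eliminate the lower component of the spinor. We then evaluate the resulting form on transplanted test functions. For $\lambda>0$ define
\begin{equation}\label{eq:p}
\fp_\lambda[v]:=\frac{\|\T v\|^2}{\lambda+m}+\|v\|_\p^2-(\lambda-m)\|v\|^2,\qquad v\in H^1(\Omega;\C^{d-1}).
\end{equation}
No boundary condition is imposed on $v$.

\begin{prop}\label{prop:count}
Suppose that $\fp_E$ is negative definite on a subspace $V\subset H^1(\Omega;\C^{d-1})$ of finite dimension $n$. Then $\D$ has at least $n$ eigenvalues in $(0,E)$, counted with multiplicity.
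\end{prop}

\begin{proof}
By continuity and Proposition~\ref{prop:ess}, there is $\lambda\in(0,E)\setminus\sigma(\D)$ such that $\fp_\lambda$ is negative definite on $V$. For $z\in\{0,\lambda\}$ let $\G_zh$ be the upper component of $(\D-z)^{-1}(h,0)$. This defines bounded self-adjoint operators in $L^2(\Omega;\C^{d-1})$, and $\G_0\ge0$ by~\eqref{eq:zero}.

If $(\D-\lambda)(f,g)=(h,0)$, then $g=\T f/(\lambda+m)$. Hence~\eqref{eq:green} gives
\begin{equation}\label{eq:schur}
\fp_\lambda[\G_\lambda h,v]=\langle h,v\rangle,\qquad v\in H^1(\Omega;\C^{d-1}).
\end{equation}

\emph{Step 1: $\G_\lambda$ is negative definite on a subspace of dimension $n$.}
Put $c=\lambda+1$ and $\fq[v]=\fp_\lambda[v]+c\|v\|^2\ge\|v\|^2$. Let $\mathcal V$ be the completion of $H^1$ with respect to $\fq$. Let $\iota\colon\mathcal V\to L^2$ be the continuous extension of the inclusion, and put $\sR=\iota\iota^*$. By~\eqref{eq:schur} we have $\iota^*(1+c\G_\lambda)h=\G_\lambda h$ in $\mathcal V$. Applying $\iota$, we get
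\begin{equation}\label{eq:RG}
(1-c\sR)\G_\lambda=\sR .
\end{equation}
For $v\in V\setminus\{0\}$ the Cauchy--Schwarz inequality gives
\[
\|v\|^4=\fq[\iota^*v,v]^2\le\langle\sR v,v\rangle\,\fq[v]<c\,\langle\sR v,v\rangle\|v\|^2 .
\]
So for some $\delta>0$ the spectral subspace $W$ of $\sR$ for $[c^{-1}+\delta,\infty)$ has dimension at least $n$. Every $h\in W\setminus\{0\}$ can be written as $h=(1-c\sR)h'$ with $h'\in W$. By~\eqref{eq:RG},
\[
\langle\G_\lambda h,h\rangle=\langle\sR h,h'\rangle=\langle\sR(1-c\sR)h',h'\rangle<0 .
\]

\emph{Step 2: comparison of resolvents.}
Suppose that the spectral subspace of $\D$ for $(0,\lambda)$ has dimension less than $n$. Then there is $h\in W\setminus\{0\}$ such that $(h,0)$ is orthogonal to it. For real $x\notin[0,\lambda]$ one has $(x-\lambda)^{-1}\ge x^{-1}$. The spectral theorem therefore gives $\langle\G_\lambda h,h\rangle\ge\langle\G_0h,h\rangle\ge0$, which contradicts Step~1.
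\end{proof}

The upper component of the ground state of the flat model is a multiple of $\chi(t):=\cos kt$. By Lemma~\ref{lem:1D}\,(ii),
\begin{equation}\label{eq:chi}
\chi''=-k^2\chi,\qquad \chi'(\pm a)=\mp(E+m)\chi(\pm a).
\end{equation}
We put
\begin{equation}\label{eq:c}
c_0:=\int_{-a}^a\chi^2\dd t,\qquad c_1:=-2\int_{-a}^at\chi\chi'\dd t .
\end{equation}
By Lemma~\ref{lem:1D}\,(iii), $c_1>0$ and $c_0/c_1\le1+\pi/2$. Let $\mathrm{Lip}_0(\Sigma)$ denote the real Lipschitz functions of compact support on $\Sigma$. For functions on $\Sigma$ we write $\nabla$ in place of $\nabla_\Sigma$.

\begin{prop}\label{prop:trans}
There are a constant $C_0>0$ and a bounded continuous function $\gamma\colon\Sigma\to(0,\infty)$, with $\gamma\le3$ outside a compact set, for which the following holds. Let $\varphi,j\in\mathrm{Lip}_0(\Sigma)$, let $\xi\in\C^{d-1}$ be a unit vector, and define
\[
w(\cL(p,t)):=\chi(t)\big(\varphi(p)+tj(p)\big).
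\]
Then $\fp_E[w\xi]\le\frac{c_1}{E+m}\,\cQ[\varphi,j]$, where
\begin{equation}\label{eq:Q}
\cQ[\varphi,j]:=\int_\Sigma\big(\gamma|\nabla\varphi|^2+K\varphi^2+H\varphi j\big)+C_0\|j\|^2_{H^1(\Sigma)} .
\end{equation}
\end{prop}

\begin{proof}
Since $w$ is real, $|\T(w\xi)|=|\sfs(\nabla w)\xi|=|\nabla w|$. Hence
\[
(E+m)\,\fp_E[w\xi]=\|\nabla w\|^2-k^2\|w\|^2+(E+m)\|w\|_\p^2 .
\]
Write $w=\chi u$ with $u=\varphi+tj$. Integration by parts gives
\[
\int_{-a}^a|\p_tw|^2J\dd t=\int_{-a}^a\big(\chi^2j^2J-\chi\chi''u^2J-\chi\chi'u^2\p_tJ\big)\dd t+\big[\chi\chi'u^2J\big]_{-a}^a .
\]
By~\eqref{eq:chi}, the term with $\chi''$ cancels $-k^2\|w\|^2$, and the last term cancels $(E+m)\|w\|_\p^2$. Using~\eqref{eq:coord}, we arrive at
\[
(E+m)\,\fp_E[w\xi]=\int_\Sigma\int_{-a}^a\Big(\chi^2\big(|(1+tA)^{-1}\nabla u|^2+j^2\big)J-\chi\chi'(H+2tK)u^2\Big)\dd t\dd\Sigma .
\]
The function $\chi\chi'$ is odd, so
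\[
-\int_{-a}^a\chi\chi'(H+2tK)u^2\dd t=c_1K\varphi^2+c_1H\varphi j-2Kj^2\int_{-a}^at^3\chi\chi'\dd t .
\]
Moreover, $|\nabla u|^2\le\frac{11}{10}|\nabla\varphi|^2+11a^2|\nabla j|^2$. Since $A$ and $(1+tA)^{-1}$ are bounded, the claimed inequality holds with
\[
\gamma(p):=\frac{11}{10c_1}\int_{-a}^a\chi^2\,\|(1+tA(p))^{-1}\|^2J(p,t)\dd t .
\]
By (H1), $\gamma$ tends at infinity to $\frac{11c_0}{10c_1}\le\frac{11}{10}\big(1+\frac\pi2\big)<3$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:inf}}\label{sec:proof}

By Propositions~\ref{prop:count} and~\ref{prop:trans}, Theorem~\ref{thm:main} follows once we find $\varphi,j\in\mathrm{Lip}_0(\Sigma)$ with $\cQ[\varphi,j]<0$.

\medskip
\noindent\emph{Step 1: strips.}
Let $d=2$, and let $s\in\R$ be the arc length on $\Sigma$. Here $K=0$, and $H$ is the signed curvature, which is not identically zero. Choose $j\in\mathrm{Lip}_0(\Sigma)$ with $\int_\Sigma Hj<0$, and put $\varphi_n(s)=(1-|s|/n)_+$. Then
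\[
\lim_{n\to\infty}\cQ[\varphi_n,\varepsilon j]=\varepsilon\int_\Sigma Hj+\varepsilon^2C_0\|j\|^2_{H^1(\Sigma)},
\]
which is negative for small $\varepsilon>0$. This proves Theorem~\ref{thm:main} for $d=2$.

\medskip
From now on $d=3$, and $\|\cdot\|_2$ is the norm of $L^2(\Sigma)$. In Steps~2--4 we assume that for some compact, possibly empty, set $Z\subset\Sigma$,
\begin{equation}\label{eq:hyp}
\cQ[\varphi,j]\ge0\qquad\text{for all }\varphi,j\in\mathrm{Lip}_0(\Sigma)\text{ supported in }\Sigma\setminus Z.
\end{equation}

\noindent\emph{Step 2: area growth and an $H^{-1}$ bound on $H$.}
Fix a smooth function $\eta\colon\Sigma\to[0,1]$ which vanishes near $Z$ and equals $1$ outside a compact set. Let $\varphi,j\in\mathrm{Lip}_0(\Sigma)$ with $0\le\varphi\le1$ and $|\nabla\varphi|\le1$. We apply~\eqref{eq:hyp} to $\eta\varphi$ and $\eta j$. Since $1-\eta$ has compact support, we get
\begin{equation}\label{eq:stab}
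0\le C+\int_\Sigma\big(\gamma|\nabla\varphi|^2+K\varphi^2+H\varphi j\big)+C\|j\|_{H^1(\Sigma)}^2,
\end{equation}
with $C$ independent of $\varphi$ and $j$.

Let $r$ be the geodesic distance from a fixed point of $\Sigma$, and let $B_R=\{r<R\}$. Take $j=0$ and $\varphi=(1-r/R)_+^3$ with $R\ge3$. Since $\gamma\le3$ outside a compact set,
\[
\int_\Sigma\gamma|\nabla\varphi|^2\le C+\frac{27}{R^2}\int_\Sigma\Big(1-\frac rR\Big)_+^4 .
\]
On the other hand, Lemma~\ref{lem:FH} gives
\[
\int_\Sigma K\varphi^2\le2\pi-\frac{30}{R^2}\int_\Sigma\Big(1-\frac rR\Big)_+^4 .
\]
Inserting both into~\eqref{eq:stab}, we find $\int_\Sigma(1-r/R)_+^4\le CR^2$. Hence $|B_R|\le CR^2$ for all $R\ge1$.

For $n\ge3$ define
\[
\varphi_n:=\Big(1-\frac{\log(1+r)}{\log n}\Big)_+ .
\]
Then $0\le\varphi_n\le1$, $|\nabla\varphi_n|\le1$, and $\varphi_n\to1$ locally uniformly. Summing over dyadic annuli, the area bound gives $\int_{B_n}(1+r)^{-2}\le C\log n$. Therefore
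\begin{equation}\label{eq:cut}
\|\nabla\varphi_n\|_2\to0,\qquad\|\nabla\varphi_n\|_\infty\to0 .
\end{equation}
As a function of $r$, $\varphi_n^2$ is convex, non-increasing and of class $C^{1,1}$. Thus~\eqref{eq:stab} with $j=0$ and Lemma~\ref{lem:FH} yield
\begin{equation}\label{eq:Kbound}
-C\le\int_\Sigma K\varphi_n^2\le2\pi .
\end{equation}
Now put $\varphi=\varphi_n$ in~\eqref{eq:stab} and let $n\to\infty$. We obtain $-\int_\Sigma Hj\le C+C\|j\|^2_{H^1(\Sigma)}$. Replacing $j$ by $\pm j/\|j\|_{H^1(\Sigma)}$, we conclude that
\begin{equation}\label{eq:Hminus}
\Big|\int_\Sigma Hj\Big|\le C\|j\|_{H^1(\Sigma)},\qquad j\in\mathrm{Lip}_0(\Sigma).
\end{equation}

\medskip
\noindent\emph{Step 3: a regularised Gauss map of finite energy.}
By~\eqref{eq:Hminus} and the Riesz representation theorem, there is a real $v\in H^1(\Sigma)$ with $-\Delta v+v=H$ on $\Sigma$. By elliptic regularity $v$ is smooth. Define
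\[
N:=\nu+\nabla v\colon\Sigma\to\R^3,\qquad S:=A+\nabla^2v .
\]
For a tangent vector $X$ we have
\begin{equation}\label{eq:dN}
\mathsf dN(X)=SX-(AX\cdot\nabla v)\,\nu,\qquad \tr S=H+\Delta v=v .
\end{equation}
We claim that $S\in L^2(\Sigma)$.

For a symmetric endomorphism $M$ of a tangent plane put $M^c=(\tr M)-M$. It has the same Hilbert--Schmidt norm $|M|$ as $M$. The Codazzi equation gives $\dv A^c=0$, and the Ricci identity gives
\[
\dv\big((\nabla^2v)^c\nabla v\big)=2\det\nabla^2v-K|\nabla v|^2 .
\]
Since $\det S=K+\tr(A^c\nabla^2v)+\det\nabla^2v$, it follows that
\[
2\det S=K\big(2+|\nabla v|^2\big)+\dv\big((A+S)^c\nabla v\big).
\]
We have $|S|^2=v^2-2\det S$. Multiplying by $\varphi_n^2$ and integrating by parts, we get
\[
\|\varphi_nS\|_2^2=\int_\Sigma\varphi_n^2\big(v^2-2K-K|\nabla v|^2\big)+2\int_\Sigma\varphi_n\,(A+S)^c\nabla v\cdot\nabla\varphi_n .
\]
The first integral is bounded above uniformly in $n$, by~\eqref{eq:Kbound} and because $K$ is bounded and $v\in H^1(\Sigma)$. The second term is at most
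\[
C\|\nabla v\|_2\|\nabla\varphi_n\|_2+2\|\varphi_nS\|_2\|\nabla v\|_2 .
\]
Hence $\|\varphi_nS\|_2^2\le C+C\|\varphi_nS\|_2$, and the claim follows from Fatou's lemma. By~\eqref{eq:dN}, $\mathsf dN\in L^2(\Sigma)$ as well.

For $s\in[0,1]$ put $N_s=\nu+s\nabla v=(1-s)\nu+sN$. Since $\nabla v$ is tangent to $\Sigma$, we have $|N_s|\ge1$. So $\mu_s:=N_s/|N_s|$ is a smooth homotopy of maps $\Sigma\to\mathbb S^2$ from $\mu_0=\nu$ to $\mu:=\mu_1$. It satisfies
\begin{equation}\label{eq:hom}
|\p_s\mu_s|\le|\nabla v|,\qquad|\mathsf d\mu_s|\le|A|+|\mathsf dN|,\qquad|\mathsf d\mu|\le|\mathsf dN|\in L^2(\Sigma).
\end{equation}

\medskip
\noindent\emph{Step 4: quantisation of the total curvature.}
Let $\omega$ be the area form of $\mathbb S^2$, so that $\nu^*\omega=K\dd\Sigma$. The homotopy formula gives
\[
\mu^*\omega-\nu^*\omega=\mathsf d\theta,\qquad\theta(X):=\int_0^1\omega\big(\p_s\mu_s,\mathsf d\mu_s(X)\big)\dd s .
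\]
By~\eqref{eq:hom}, $|\theta|\le|\nabla v|(|A|+|\mathsf dN|)$. Stokes' theorem and~\eqref{eq:cut} now yield
\[
\Big|\int_\Sigma\varphi_n^2\dd\theta\Big|\le C\|\nabla v\|_2\big(\|\nabla\varphi_n\|_2+\|\nabla\varphi_n\|_\infty\|\mathsf dN\|_2\big)\to0 .
\]
Since $|\mu^*\omega|\le|\mathsf d\mu|^2$ is integrable, it follows that $\int_\Sigma K\varphi_n^2\to\int_\Sigma\mu^*\omega$.

By the area formula, almost every $y\in\mathbb S^2$ has finitely many preimages under $\mu$. Their signed number $\deg(y)$ is an integrable integer-valued function, and
\[
\int_\Sigma\mu^*(\zeta\omega)=\int_{\mathbb S^2}\zeta\,\deg\,\omega,\qquad\zeta\in C^\infty(\mathbb S^2).
\]
If $\int_{\mathbb S^2}\zeta\omega=0$, then $\zeta\omega=\mathsf d\vartheta$ for a smooth one-form $\vartheta$. In this case
\[
\Big|\int_\Sigma\varphi_n^2\,\mu^*(\zeta\omega)\Big|=\Big|\int_\Sigma\mathsf d(\varphi_n^2)\wedge\mu^*\vartheta\Big|\le C\|\nabla\varphi_n\|_2\|\mathsf d\mu\|_2\to0 .
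\]
Thus $\deg$ is orthogonal to every smooth function of mean zero, so it equals a fixed integer almost everywhere. Taking $\zeta=1$, we conclude that~\eqref{eq:hyp} implies
\begin{equation}\label{eq:quant}
\mathcal K:=\lim_{n\to\infty}\int_\Sigma K\varphi_n^2\quad\text{exists and belongs to }4\pi\Z .
\end{equation}

\medskip
\noindent\emph{Step 5: proof of Theorem~\ref{thm:main} for layers.}
Suppose that $\cQ$ takes no negative value. Then~\eqref{eq:hyp} holds with $Z=\varnothing$. Letting $n\to\infty$ in $\cQ[\varphi_n,j]\ge0$, we get
\begin{equation}\label{eq:last}
0\le\mathcal K+\int_\Sigma Hj+C_0\|j\|_{H^1(\Sigma)}^2,\qquad j\in\mathrm{Lip}_0(\Sigma).
\end{equation}
The choice $j=0$ and~\eqref{eq:Kbound} show that $0\le\mathcal K\le2\pi$. By~\eqref{eq:quant}, $\mathcal K=0$. Replacing $j$ by $\pm\varepsilon j$ in~\eqref{eq:last} and letting $\varepsilon\to0$, we find that $H\equiv0$. Hence $K=-\frac12|A|^2$, and Fatou's lemma gives $\int_\Sigma|A|^2\le-2\mathcal K=0$. Being connected and complete, $\Sigma$ is then a plane, contrary to our assumption. So $\cQ$ takes a negative value, and Theorem~\ref{thm:main} is proved.

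\medskip
\noindent\emph{Step 6: proof of Theorem~\ref{thm:inf}.}
Let $K\in L^1(\Sigma)$ and $\int_\Sigma K\notin4\pi\Z$. If~\eqref{eq:hyp} held for some compact $Z$, then~\eqref{eq:quant} and dominated convergence would give $\int_\Sigma K\in4\pi\Z$. So $\cQ$ takes a negative value on a pair supported outside any given compact set. By induction and Proposition~\ref{prop:trans}, we obtain infinitely many functions with pairwise disjoint supports in $\overline\Omega$, on each of which $\fp_E$ is negative. The form $\fp_E$ is negative definite on the span of any finite number of them. Proposition~\ref{prop:count} completes the proof.\qed

\appendix

\section{Auxiliary computations on the cross-section}\label{app:1D}

The left-hand side of the equation for $k$ in~\eqref{eq:E} increases with $k$, while the right-hand side does not increase and lies in $[\pi/2,\pi)$. So the solution exists and is unique, and
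\begin{equation}\label{eq:trig}
\frac\pi2\le2ak<\pi,\qquad\cos2ak=-\frac mE,\qquad\sin2ak=\frac kE .
\end{equation}

\begin{lem}\label{lem:1D}
For $m\ge0$ the following hold.
\begin{itemize}
\item[(i)] If $u\in H^1(-a,a)$ and $u(\mp a)=0$, then $\int_{-a}^a|u'|^2+m|u(\pm a)|^2\ge k^2\int_{-a}^a|u|^2$.
\item[(ii)] $k\tan ak=E+m$.
\item[(iii)] The constants in~\eqref{eq:c} satisfy $c_1>0$ and $c_0/c_1\le1+\pi/2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By symmetry we may assume $u(-a)=0$. By~\eqref{eq:trig}, the function $y(t)=\sin k(t+a)$ is positive on $(-a,a]$ and satisfies $y(-a)=0$ and $y'(a)+my(a)=0$. It is therefore the ground state of this Sturm--Liouville problem, with eigenvalue $k^2$.

(ii) This follows from $\tan ak=(1-\cos2ak)/\sin2ak$ and~\eqref{eq:trig}.

(iii) By~\eqref{eq:trig} and an integration by parts,
\[
c_0=a+\frac{\sin2ak}{2k}=\frac{1+2aE}{2E},\qquad c_1=c_0-2a\cos^2ak=\frac{1+2am}{2E}.
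\]
Since $k\ge\pi/(4a)$, we have $2ak\le\frac\pi2+\frac mk\le\frac\pi2(1+2am)$. Using $E\le m+k$, we obtain
\[
\frac{c_0}{c_1}\le1+\frac{2ak}{1+2am}\le1+\frac\pi2 .\qedhere
\]
\end{proof}

\section{An inequality for geodesic circles}\label{app:FH}

Let $\Sigma$ be a smooth, connected, complete, non-compact surface. Let $r$ be the distance from a fixed point, and put $B_\rho=\{r<\rho\}$. We use the Fiala--Hartman inequality; see~\cite{H64,ST89}, or~\cite{C06} for a summary. It states that the length of $\{r=\rho\}$ agrees for almost every $\rho$ with a function $\ell$ such that $\ell(0)=0$ and
\begin{equation}\label{eq:FH}
\ell(\rho_2)-\ell(\rho_1)\le\int_{\rho_1}^{\rho_2}\Big(2\pi-\int_{B_\rho}K\Big)\dd\rho,\qquad0\le\rho_1<\rho_2 .
\end{equation}
Here we have used that the Euler characteristic of a geodesic ball in $\Sigma$ is at most $1$. The following consequence is known, see~\cite{C06}, and we include its short proof.

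\begin{lem}\label{lem:FH}
Let $F\in C^{1,1}([0,\infty))$ be non-increasing with compact support. Then
\[
\int_\Sigma K\,F(r)\le2\pi F(0)-\int_\Sigma F''(r).
\]
\end{lem}

\begin{proof}
Put $b(\rho)=2\pi-\int_{B_\rho}K$ and $\Lambda(\rho)=\int_0^\rho b-\ell(\rho)$. By~\eqref{eq:FH}, $\Lambda$ is non-decreasing and $\Lambda(0)=0$. Since $F'\le0$, two integrations by parts give
\[
0\le-\int_{[0,\infty)}F'\dd\Lambda=\int_0^\infty F''\Lambda\dd\rho=-\int_0^\infty F'b\dd\rho-\int_0^\infty F''\ell\dd\rho .
\]
By Fubini's theorem the first term on the right equals $2\pi F(0)-\int_\Sigma KF(r)$. By the coarea formula the last integral equals $\int_\Sigma F''(r)$.
\end{proof}

\end{document}
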